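\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\gft}{\mathbb{F}_2}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}

\begin{document}

\title{Critical Groups of Adinkras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iga, Klivans, Kostiuk and Yuen determined the invariant factors of the signed Laplacian of an Adinkra up to powers of $2$ by passing to polynomial rings. Yuen then used the monodromy pairing to show that each of these powers is $1$ or $2$. We give a short, self-contained proof of both results. It consists of reading one diagonal entry of an integer matrix identity, and it assumes only the existence and uniqueness of the Smith Normal Form over $\zz$.
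\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The Laplacian of a graph is an integer matrix, and the torsion part of its cokernel is the \emph{critical group} of the graph. The eigenvalues of the Laplacian give the order of this group, but in general they do not give its structure. Finding the structure is difficult even for hypercubes \cite{Bai}. The same question can be asked for signed graphs, in which each edge carries a sign; see \cite{RT}.

\emph{Adinkras} are edge-colored signed graphs that M.~Faux and S.~J.~Gates introduced to encode representations of supersymmetry algebras \cite{FG}. The study of their critical groups was begun by K.~Iga, C.~Klivans, J.~Kostiuk and C.~H.~Yuen \cite{IKKY}. For an Adinkra with $N$ colors, their main theorem says that each invariant factor in the first half of the list for the signed Laplacian is a power of $2$ dividing $N$, and that each one in the second half is $N(N-1)$ divided by a power of $2$. It also makes a parallel assertion about the off-diagonal block of the adjacency matrix. The proof compares Smith Normal Forms over $\zz$, $\mathbb{F}_p$ and $\mathbb{F}_p[x]$. Yuen \cite{Yuen} later showed that only the powers $1$ and $2$ occur, by combining results of \cite{IKKY} with a theorem of K.~Hung and Yuen on the monodromy pairing \cite{HY}.

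In this paper, we prove the main theorem of \cite{IKKY}, in Yuen's sharper form, directly from the identities
\[A^2=NI\qquad\text{and}\qquad AA_1+A_1A=2I.\]
Here $A$ is the signed adjacency matrix and $A_1$ is the contribution to it of a single color. The results are known, and it is the proof that is new. Its closest relative is the computation of the Smith Normal Form of skew-Hadamard matrices by T.~S.~Michael and W.~D.~Wallis \cite{MW}.

Section~\ref{sec:adinkra} recalls the definitions and derives the two identities. Section~\ref{sec:critical} states and proves the main theorem. In Section~\ref{sec:tworank} we read off the multiplicities of the invariant factors. Section~\ref{sec:earlier} compares the argument with earlier ones and records the sources of its ingredients.

\section{Adinkras}
\label{sec:adinkra}

A \emph{signed graph} is a simple graph $(V,E)$ with a map $\mu\colon E\to\{-1,1\}$, called its \emph{signature}.

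\begin{definition}
An \emph{Adinkra with $N$ colors} is a finite non-empty bipartite signed graph whose edges are colored by $1,\ldots,N$ in such a way that:
\begin{itemize}
\item every vertex meets exactly one edge of each color;
\item for $i\neq j$, the edges of colors $i$ and $j$ form disjoint $4$-cycles, called \emph{bicolor cycles};
\item the product of the signs around every bicolor cycle is $-1$.
\end{itemize}
The vertices in the two parts are called \emph{bosons} and \emph{fermions}.
\end{definition}

An Adinkra usually also carries a height function, which has no effect on the matrices below. We do not assume that the graph is connected. The edges of color $1$ match the bosons with the fermions, so there are $\#V/2$ of each. If $N\ge 2$, the bicolor cycles of colors $1$ and $2$ partition $V$, so $\#V$ is a multiple of $4$.

Let $(e_v)_{v\in V}$ be the standard basis of $\zz^V$. For each color $i$, define a symmetric integer matrix $A_i$ by
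\[A_ie_v=\mu(vw)\,e_w,\qquad\text{where $vw$ is the edge of color $i$ at $v$.}\]
The \emph{signed adjacency matrix} is $A=A_1+\cdots+A_N$, and the \emph{signed Laplacian} is $L=NI-A$. Listing the bosons first, we have
\[
A=\begin{bmatrix}0&X\\X^T&0\end{bmatrix},\qquad
A_1=\begin{bmatrix}0&X_1\\X_1^T&0\end{bmatrix},\qquad
L=\begin{bmatrix}NI&-X\\-X^T&NI\end{bmatrix},
\]
where $X$ and $X_1$ are square matrices of size $\#V/2$.

\begin{proposition}\label{prop:identities}
For every Adinkra with $N$ colors,
\begin{equation}\label{eqn:A}
A^2=NI,\qquad AA_1+A_1A=2I.
\end{equation}
\end{proposition}

\begin{proof}
Applying $A_i$ twice crosses the same edge twice, so $A_i^2=I$. Now let $i\ne j$, and let $w$ be the vertex opposite $v$ on its bicolor cycle of colors $i$ and $j$. Then $A_iA_je_v$ and $A_jA_ie_v$ are both $\pm e_w$, with signs given by the two halves of the cycle. These two signs have product $-1$, so $A_iA_j+A_jA_i=0$. Both identities follow on substituting $A=\sum_iA_i$.
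\end{proof}

\section{Critical Groups of Adinkras}
\label{sec:critical}

We use one standard fact, the Smith Normal Form theorem \cite[Chapter~II]{NewmanBook}. For every $n\times n$ integer matrix $M$ there are $B,C\in GL_n(\zz)$ such that $BMC=\diag(d_1,\ldots,d_n)$, with $d_i\ge0$ and $d_1\mid d_2\mid\cdots\mid d_n$. The numbers $d_i$ are uniquely determined by $M$ and are called its \emph{invariant factors}. The \emph{critical group} of an Adinkra with $N\ge2$ colors is the cokernel of $L$, which is $\bigoplus_i\zz/d_i\zz$ when the $d_i$ are the invariant factors of $L$.

Here is the result to be proved.

\begin{theorem}[\cite{IKKY,Yuen}]\label{thm:main}
For an Adinkra with $N\ge2$ colors, let $x_1,\ldots,x_{\#V/2}$ be the invariant factors of $X$, and let $\ell_1,\ldots,\ell_{\#V}$ be those of $L$. Then:
\begin{enumerate}
\item For $i\le\#V/4$, the factor $x_i$ divides $\gcd(2,N)$, and $x_{\#V/2+1-i}=N/x_i$.
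\item For $i\le\#V/2$, the factor $\ell_i$ divides $\gcd(2,N)$, and $\ell_{\#V+1-i}=N(N-1)/\ell_i$.
\end{enumerate}
In particular, the critical group has the same odd component as $(\zz/N(N-1)\zz)^{\#V/2}$.
\end{theorem}

A positive divisor of $\gcd(2,N)$ is a power of $2$ that divides $N$, so this contains both parts of the main theorem of \cite[Section~6.3]{IKKY}. It also contains the Odd Prime Theorem of \cite[Section~6.2]{IKKY}, which says that no odd prime divisor of $N$ divides a factor in the first half of either list.

The remaining case $N=1$ can be seen by inspection. The Adinkra is then a disjoint union of edges, so $X$ is a signed permutation matrix and all of its invariant factors are $1$. Each edge contributes a block $\left[\begin{smallmatrix}1&\pm1\\\pm1&1\end{smallmatrix}\right]$ to $L$, whose invariant factors are $1$ and $0=N(N-1)$.

\subsection{A lemma on invariant factors}

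\begin{lemma}\label{lem:key}
Let $M$ and $M'$ be $n\times n$ integer matrices with the same invariant factors $d_1,\ldots,d_n$, and suppose that $MM'=qI$ with $q>0$. Then:
\begin{enumerate}
\item $d_{n+1-i}=q/d_i$ for all $i$.
\item If $MU+WM'=cI$ for some integer matrices $U$ and $W$, then $d_i$ divides $c$ for all $i\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=BMC$ be the Smith Normal Form of $M$. The integer matrix $D'=C^{-1}M'B^{-1}$ satisfies $DD'=qI$, so $D'=\diag(q/d_1,\ldots,q/d_n)$. Read backwards, these entries form a divisibility chain, so they are the invariant factors of $M'$. This proves (1).

For (2), conjugate the given identity by $B$ to get
\[D\,(C^{-1}UB^{-1})+(BWC)\,D'=cI.\]
The $(i,i)$ entry expresses $c$ as an integer combination of $d_i$ and $q/d_i=d_{n+1-i}$. When $i\le n/2$, both are multiples of $d_i$.
\end{proof}

\subsection{Proof of the main theorem}

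\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The matrices $X$ and $X^T$ have the same invariant factors, and the upper left blocks of (\ref{eqn:A}) are
\[XX^T=NI,\qquad XX_1^T+X_1X^T=2I.\]
Apply Lemma~\ref{lem:key} with $M=X$, $M'=X^T$ and $q=N$. The first identity allows $c=N$ (with $W=0$), and the second allows $c=2$.

(2) Let $L'=NI+A$. It is obtained from $L$ by negating the rows and columns of the fermions, so it has the same invariant factors as $L$. By (\ref{eqn:A}),
\[LL'=N(N-1)I,\qquad L(-A_1)+A_1L'=AA_1+A_1A=2I.\]
Moreover,
\[
L\begin{bmatrix}I&0\\0&0\end{bmatrix}+\begin{bmatrix}0&0\\0&I\end{bmatrix}L'
=\begin{bmatrix}NI&0\\-X^T&0\end{bmatrix}+\begin{bmatrix}0&0\\X^T&NI\end{bmatrix}=NI.
\]
Apply Lemma~\ref{lem:key} with $M=L$, $M'=L'$ and $q=N(N-1)$, taking $c=2$ and then $c=N$.
\end{proof}

\section{The 2-rank of the Laplacian}
\label{sec:tworank}

Theorem~\ref{thm:main} leaves only the number of factors equal to $2$ to be found, and this can be read off modulo $2$. We recover in this way Yuen's formula \cite{Yuen}, as well as the relation between the invariant factors of $X$ and $L$ from \cite[Section~5.2]{IKKY}. In the lists below, exponents denote multiplicities.

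\begin{corollary}\label{cor:rank}
For an Adinkra with $N\ge2$ colors, let $r$ be the rank of $L$ over $\gft$, and put $m=\#V/2-r$. The invariant factors of $L$ and of $X$ are, respectively,
\[\bigl(1^r,\,2^m,\,(N(N-1)/2)^m,\,(N(N-1))^r\bigr)
\quad\text{and}\quad
\bigl(1^{r/2},\,2^{m/2},\,(N/2)^{m/2},\,N^{r/2}\bigr).\]
They are independent of the signature, and $m=0$ unless $4$ divides $N$.
\end{corollary}

\begin{proof}
The rank of an integer matrix over $\gft$ is the number of its odd invariant factors. For $i\le\#V/2$, the factor $\ell_i$ divides $\ell_{\#V+1-i}$ and their product $N(N-1)$ is even, so $\ell_{\#V+1-i}$ is even. Hence $r$ is the number of ones in the first half, and Theorem~\ref{thm:main} gives the list for $L$.

If $N$ is odd, the first halves of both lists consist of ones, so $m=0$ and the list for $X$ follows. If $N$ is even, the preceding count applies to $X$ too. In that case $L\equiv A\pmod 2$, so $X$ has rank $r/2$ over $\gft$, and the list again follows.

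Finally, reduction modulo $2$ erases the signs, so $r$ is independent of the signature. If $m>0$, the divisibility chain for $X$ shows that $2$ divides $N/2$.
\end{proof}

\begin{example}
The complete bipartite graphs $K(4,4)$ and $K(8,8)$ carry Adinkras with $N=4$ and $N=8$ colors. In both cases every entry of $X$ is $\pm1$, so $X$ has rank $1$ over $\gft$ and $r=2$. The invariant factors of $L$ are therefore $(1^2,2^2,6^2,12^2)$ and $(1^2,2^6,28^6,56^2)$. These agree with the entries for the codes $d_4$ and $e_8$ in the table of \cite[Section~5.1]{IKKY}.
\end{example}

\section{Relationship to Earlier Proofs}
\label{sec:earlier}

There are two arguments for the Laplacian in \cite{IKKY}. Both give one color a formal weight $x$, compute the resulting determinant over $\mathbb{F}_p[x]$, and compare invariant factors over three rings. To finish, the first reduces $L$ to $2\times2$ blocks using the Smith Normal Form of $X$. The second uses instead a theorem of Lorenzini on eigenvalues, together with the description of invariant factors by minors.

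Yuen's proof \cite{Yuen} avoids polynomial rings. It takes from \cite{IKKY} the symmetry of the invariant factors of $L$ and the divisibility of the second half by $N-1$. It then computes the monodromy pairing on the edges of one color and finds that they are orthogonal. An inductive theorem from \cite{HY} turns this orthogonal family into a large subgroup, and a further lemma from \cite{HY} compares the invariant factors of the subgroup with those of the critical group.

In the proof above, Lemma~\ref{lem:key} takes the place of all these steps. No eigenvalue, determinant or pairing is computed, all primes are handled at once, and neither half of the theorem depends on the other.

Several ingredients are borrowed. The relations among the $A_i$ in the proof of Proposition~\ref{prop:identities} are the usual Clifford relations, and they appear in \cite[Section~6.1]{IKKY}. The idea of singling out one color is in both \cite{IKKY} and \cite{Yuen}. Indeed, $AA_1+A_1A=2I$ is the derivative at $x=1$ of the identity $(xA_1+A_2+\cdots+A_N)^2=(x^2+N-1)I$ from the former, and it expresses the same cancellation on bicolor cycles as the orthogonality in the latter. The symmetry in Lemma~\ref{lem:key}(1) is classical for Hadamard and related matrices, see \cite{Newman}, and our proof of it is the one given for $X$ in \cite[Section~5.2]{IKKY}.

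The idea of combining a product identity with a sum identity comes from skew-Hadamard matrices. These satisfy $HH^T=nI$ and $H+H^T=2I$, and their Smith Normal Form was determined in \cite{MW}; see also \cite{HK}. For an Adinkra, the matrix $H=XX_1^T$ satisfies the same two equations with $N$ in place of $n$. Lemma~\ref{lem:key}(2) could also be deduced from R.~C.~Thompson's theorem on the invariant factors of a sum of matrices \cite{Thompson}. We do not need that theorem, because the hypothesis $MM'=qI$ lets us diagonalize $M$ and $M'$ together, after which one entry suffices.

\end{document}
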